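# Modular Jones–Wenzl idempotents in closed form, and the $p$-canonical basis of universal Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a product formula with scalar coefficients for the $(\ell,p)$-Jones–Wenzl idempotent, valid directly over the ground field. We construct this idempotent for two-coloured Temperley–Lieb algebras over any local ring, with arbitrary parameters. Burrull, Libedinsky and Sentinelli predicted that placing such idempotents side by side gives the indecomposable Soergel bimodules of universal Coxeter groups. We show that this fails for every prime, determine exactly when it holds, and compute the $p$-canonical basis of these groups by a combinatorial recursion.

## 1. Introduction

### 1.1 Known results

Martin and Spencer [MS] constructed the idempotent generating the projective cover of the trivial Temperley–Lieb module, over any field and for any loop parameter. This extended work of Goodman–Wenzl [GW] and Burrull–Libedinsky–Sentinelli [BLS], and was found independently by Sutton–Tubbenhauer–Wedrich–Zhu [STWZ]. The idempotent is a sum of generic terms that individually have poles. In [BLS, MS, STWZ], the cancellation of these poles is deduced from known characters or decomposition numbers.

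The paper [STWZ] also gives a recursion adding one strand at a time, with nilpotent correction terms. Ormeño Bastías and Ryom-Hansen [OR] describe the $p$-Jones–Wenzl idempotents through seminormal forms and a KLR recursion. The endomorphism rings are computed in [TW, STWZ].

Non-symmetric realizations of the Hecke category require two loop parameters. Hazi [H] determined when the classical two-coloured projector exists. A two-coloured $(\ell,p)$-idempotent is anticipated in [MS], without proof.

For universal Coxeter groups, Elias and Libedinsky [EL] found the indecomposable objects when the relevant classical projectors exist. In [BLS, §1.3(5)] it is predicted that, for off-diagonal Cartan entries $-2$, placing $p$-Jones–Wenzl idempotents side by side gives all the indecomposable objects.

### 1.2 Two colours

Let $R$ be a commutative local ring with residue field $\Bbbk$ of characteristic $p\ge0$, and let $\alpha,\beta\in R$. The algebra $TL_n^R$ has generators $u_1,\dots,u_{n-1}$ and the usual relations, except that $u_i^2=\alpha u_i$ for odd $i$ and $u_i^2=\beta u_i$ for even $i$. It has the usual diagram basis.

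For generic calculations put $K=\mathbb Q(q,\sigma)$ and
$$\delta=q+q^{-1},\qquad \alpha=\sigma\delta,\qquad\beta=\sigma^{-1}\delta,\qquad [m]=\frac{q^m-q^{-m}}{q-q^{-1}}.$$
Set $\{m\}=[m]$ for odd $m$ and $\{m\}=\sigma[m]$ for even $m$, so that $\{m\}\in\mathbb Z[\alpha,\beta]$. Let $O\subset K$ be the localization of $\mathbb Z[\alpha,\beta]$ at the kernel of its map to $\Bbbk$. It maps to $R$.

Let $\ell\le\infty$ be the least positive $m$ with $\{m\}=0$ in $\Bbbk$. The *place values* are the finite nonzero numbers among $1,\ell,\ell p,\ell p^2,\dots$. Every $v\ge1$ has a unique expansion
$$v=m_0+\dots+m_r,$$
where $\Lambda_0>\dots>\Lambda_r$ are place values and $m_j$ is a positive multiple of $\Lambda_j$, smaller than every larger place value. We call $v$ *single-digit* if $r=0$. Put
$$a_j=m_0+\dots+m_{j-1},\qquad \operatorname{supp}(v)=\{m_0\pm m_1\pm\dots\pm m_r\}.$$

A *path* is a sequence $h=(h_1,\dots,h_v)$ of positive integers with $h_1=1$ and $|h_{i+1}-h_i|=1$. It determines a seminormal idempotent $e_h\in TL^K_{v-1}$ (§2). Let $\mathcal P_v$ consist of the paths that are monotone on $[1,m_0]$ and on each $[a_j,a_j+m_j]$, $j\geq 1$. These $2^r$ paths have distinct endpoints, which form $\operatorname{supp}(v)$. Define
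$$E_v=\sum_{h\in\mathcal P_v}e_h\in TL_{v-1}^K .$$
At $\sigma=1$ this is the element of [MS]. For single-digit $v$ it is the classical projector $JW_{v-1}$.

The elements $\sigma^{(-1)^i}u_i$ satisfy the one-coloured relations with parameter $\delta$. Let $U_{i,k}$ be the one-coloured diagram with $k$ nested cups and $k$ nested caps centred between strands $i$ and $i+1$. Its reduced word contains the $(i+l)$-th generator $k-|l|$ times. It therefore equals the corresponding two-coloured diagram for even $k$, and $\sigma^{(-1)^i}$ times that diagram for odd $k$.

For $a\ge b\geq 1$, let $f_{a,b}$ be the classical projector on strands $a+1,\dots,a+b-1$. Put $L_k=U_{a-1,k}$, $M_k=U_{a,k}$, and
$$S_{a,b}(\gamma)=1+\sum_{k=1}^{b-1}\left(\frac{[b]}{[b-k]}L_k+(-1)^k(L_kM_k+M_kL_k)\right)+\gamma L_b,$$
$$\gamma_b=-\sum_{i=1}^{b-1}\frac{[b]^2}{[i][b-i]} .$$
The term involving $L_b$ is omitted when $a=b$.

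**Theorem A.**

1. The coefficients of $E_v$ lie in $O$, and $TL^R_{v-1}E_v$ is the projective cover of the trivial module. The algebra $E_vTL_{v-1}^RE_v$ is local and free of rank $2^r$, with reduction $\Bbbk[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2)$. On the cell module with $y-1$ through strands, $E_v$ has rank one if $y\in\operatorname{supp}(v)$, and rank zero otherwise.

2. Suppose $r\ge1$. Put $J=E_{m_0}\prod_{j=1}^r f_{a_j,m_j}$ and $F_j=J\,S_{a_j,m_j}(\gamma_{m_j})\,J$. Then, over $\Bbbk$,
$$E_v=F_1\,(F_2F_1)\,(F_3F_2F_1)\cdots(F_r\cdots F_1).$$

3. If $a$ is single-digit with place value $\Lambda$, then, over $\Bbbk$,
$$E_{a+\Lambda}=E_af_{a,\Lambda}\;S_{a,\Lambda}\!\left(-\tfrac{[a-\Lambda]}{[a]}\right)f_{a,\Lambda}E_a .$$

Every factor in (2) and (3) has coefficients in $O$.

For $R=\Bbbk$ and $\alpha=\beta$, the first sentence of (1) is the main theorem of [MS]. Our proof uses no decomposition numbers. It also covers cases with no one-coloured counterpart: $\alpha=1$, $\beta=0$, $p>0$ gives $\ell=2p$.

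Part (2) is new even for $\alpha=\beta=2$. Part (3) builds the classical projectors that (2) uses. Its one-coloured case $a=\Lambda$ is the formula of [MS] for $JW_{2\Lambda-1}$, which suggested separating two projectors by a single strand.

The scalars are simple. Suppose $\alpha=\beta$ and $b=c\Lambda$ is single-digit with $\Lambda>1$, and put $\epsilon=[\Lambda+1]=\pm1$ in $\Bbbk$. Then $[b]/[b-k]$ equals $\epsilon^jc/(c-j)$ if $k=j\Lambda$, and vanishes if $\Lambda\nmid k$. Also $\gamma_b=-2c\epsilon^c\sum_{j=1}^{c-1}1/j$.

### 1.3 Arbitrarily many colours

Fix a field $\Bbbk$, a finite set $\mathcal S$ of colours, and scalars $\alpha_{st}\in\Bbbk$ for $s\ne t$. The multicoloured Temperley–Lieb category of [EL] has as objects the *walks* $w=s_1\cdots s_v$ in the complete graph on $\mathcal S$. Steps correspond to strands. Morphisms are spanned by crossingless matchings with coloured regions, and a $t$-disc in an $s$-region evaluates to $\alpha_{st}$. Write $\bar w$ for the reversed walk and $\mathbf 1$ for a walk with no steps.

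We use two results of [EL, §2.2 and §3].

- The additive Karoubi envelope is Krull–Schmidt. Its indecomposables $T(w)$ are indexed by walks, and $w$ is the sum of $T(w)$ and objects $T(x)$ with $x$ shorter.
- For a realization of the universal Coxeter group on $\mathcal S$ with off-diagonal Cartan entries $\alpha_{st}$, these morphisms are exactly the degree-zero morphisms between Bott–Samelson objects of nonempty reduced words.

Thus $T(w)$ is the indecomposable object of the Hecke category indexed by $w$. The $p$-canonical basis is determined by the unitriangular relations
$$\mathbf b_{s_1}\cdots \mathbf b_{s_v}=\sum_x[w:T(x)]\;{}^p\mathbf b_x .$$

A *run* of $w$ is a maximal nonempty sequence of consecutive steps along one edge. Let $X$ be a run with $v-1$ steps along $\{s,t\}$, starting at $s$.

- Let $E_X$ be $E_v$ for the parameters $(\alpha_{st},\alpha_{ts})$. By Theorem A its image is $T(X)$.
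- Call $X$ *special* if $v=2\Lambda-1$ for a place value $\Lambda>1$ of these parameters.
- The *level* $\lambda(X)$ is the number of integers in $(1,v]$ that are place values for $(\alpha_{st},\alpha_{ts})$ or for $(\alpha_{ts},\alpha_{st})$.

If $w$ has runs $X_1,\dots,X_d$, put $E_w=E_{X_1}\otimes\dots\otimes E_{X_d}$, and let $\Sigma(w)$ be its image.

**Theorem B.** The idempotent $E_w$ is primitive if and only if $w$ has no subwalk $Z\bar ZZ$, with $Z$ having at least one step, in which both ends of $\bar Z$ are midpoints of special runs of $w$.

For example, take all $\alpha_{st}=-2$ and $p>0$. Let $Z$ consist of two runs of $p-1$ steps each. Then $w=Z\bar ZZ$ has Coxeter length $6p-5$, and $E_w$ is not primitive. **The prediction of [BLS] therefore fails for every prime.** For $p=2$ this is visible directly: $w=rstsrst$ has $E_w=1$, while the zigzag identity makes $rst$ a summand of $w$.

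To obtain the correct multiplicities, we encode walks as words in a new alphabet. The *class* $\operatorname{cl}(X)$ of a run records its edge and whether its level is positive. A run with $n$ steps and level $\lambda$ has *code*
$$\kappa(X)=2\;3\cdots\lambda\;\star_n\;\lambda\cdots3\;2 .$$
The letter $\star_n$ is omitted if $X$ is special or $n=1$. There are no numerical letters if $\lambda\le1$. Put
$$\widehat w=\kappa(X_1)\,g_1\,\kappa(X_2)\cdots g_{d-1}\,\kappa(X_d),$$
where the letter $g_i$ is the unordered pair $\{\operatorname{cl}(X_i),\operatorname{cl}(X_{i+1})\}$.

Regard such words as walks from the identity in the Cayley tree of the group freely generated by the letters as involutions. Take the finitely many vertices needed as colours, and set all loop parameters to $0\in\Bbbk$. Diagrams are then crossingless matchings joining equal letters. A subscript $0$ denotes multiplicity in this category.

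**Theorem C.** Let $w$ and $x$ each have at least one step. Then $[\Sigma(w):T(x)]=0$ unless they have the same first run and the same last run. In that case
$$[\Sigma(w):T(x)]=[\widehat w:T(\widehat x)]_0 .$$
Together with Theorem A, this gives a terminating combinatorial recursion for the $p$-canonical basis of every universal Coxeter group, for arbitrary Cartan entries.

For walks failing the criterion of Theorem B, we determine the character of $T(w)$ but do not give a closed formula for its idempotent.

## 2. A generic identity

We use the standard path model [GHJ]. The algebra $TL^K_{v-1}$ is the algebra of endpoint-preserving endomorphisms of the space spanned by paths with $v$ entries, and $e_h$ is the coordinate projection onto $h$. In a larger algebra, $e_h$ is the sum of the idempotents of the extensions of $h$. Each $e_h$ is invariant under turning diagrams upside down.

The element $U_{i,k}$ kills $h$ unless $h_{i+1-l}=h_{i+1+l}$ for $0\le l\le k$. In that case
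$$U_{i,k}\,h=\sum_{h'}\ \prod_{l=0}^{k-1}\frac{[h'_{i+1-l}]}{[h_{i-l}]}\;h'. \tag{1}$$
The sum is over paths with the same symmetry that agree with $h$ at distance at least $k$ from position $i+1$. This is the usual model, in which creating or removing a backtrack $x,x',x$ has weight $\sqrt{[x']/[x]}$, after a diagonal change of basis. The $u_i$ have matrix entries in $\mathbb Q(\alpha,\beta)$, so each $e_h$ is defined over that field.

Coefficient formulas of the following kind are known [FK, FP]. We include a proof. Binomial coefficients in this section are balanced quantum binomials.

**Lemma 1.** Let $k\le i\le j\le n-k$. Let $D$ have $k$ nested cups centred between strands $i,i+1$, $k$ nested caps centred between strands $j,j+1$, and no other cups or caps. Its coefficient in the one-coloured $JW_n$ is
$$(-1)^{k(j-i+k)}\binom ik\binom{n-j}k\Big/\binom nk .$$

*Proof.* Represent diagrams on the space with orthonormal basis the binary words. The cup is $|01\rangle+q|10\rangle$, and the cap is $q^{-1}$ times its transpose. Put $s_{m,k}=\sum(-q)^{-\operatorname{inv}(\omega)}|\omega\rangle$, summed over words of length $m$ with $k$ ones.

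This vector spans the common kernel of the caps in its weight space, and $(s_{m,k},s_{m,k})=q^{-k(m-k)}\binom mk$. On that weight space for $m=n$, the element $JW_n$ is the orthogonal projection onto $s_{n,k}$. For $x=s_{i,k}\otimes|0^{n-i}\rangle$ and $x'=|0^j\rangle\otimes s_{n-j,k}$ we get
$$(x,JW_nx')=(-q)^{-k(n-i)}q^{k(j-i+k)}\binom ik\binom{n-j}k\Big/\binom nk .$$

A contributing diagram can have an innermost cup only at $i,i+1$ and an innermost cap only at $j,j+1$. Since $i\le j$, every through strand meets a position forced to be $0$. So the diagram has exactly $k$ cups and equals $D$. Finally, $(x,Dx')=(-q)^{-k(n-j-k)}$. ∎

**Lemma 2.** Let $h$ be a path with $a$ entries and $h_a>b$, whose last $b$ steps all equal $\varepsilon\in\{\pm1\}$. Let $h^\pm$ be its extension by $b$ steps equal to $\pm\varepsilon$. Put $y=\varepsilon h_a$, $f=f_{a,b}$, and
$$\rho_k=\prod_{i=1}^k\frac{[i-y][b-i]}{[i][y+b-i]},\qquad \nu_k=\prod_{i=1}^k\frac{[i-y]}{[i+y]} .$$
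Then
$$e_{h^-}=\frac{[y-b]}{[y]}\,e_hL_be_h=\frac{[y-b]}{[y]}\,e_hfL_bfe_h, \tag{2}$$
and $e_{h^+}=e_hfHfe_h$, where
$$H=1+\sum_{k=1}^{b-1}\rho_k\left(\frac{[b]}{[b-k]}L_k+\frac{[y]}{[y-k]}M_k+(-1)^k(L_kM_k+M_kL_k)\right)-\frac{[y-b]}{[y]}\nu_{b-1}L_b . \tag{3}$$
The formula for $e_{h^+}$ also holds when $h$ is increasing and $a=b$, with the last term omitted.

*Proof.* By (1), the only extension of $h$ not killed by $L_b$ is $h^-$, and its diagonal entry is $[y]/[y-b]$. The projector $f$ fixes $e_{h^-}$ and commutes with $e_h$. This proves (2).

Suppose next that $h$ is increasing, so $y=a$ and $e_{h^+}=JW_{a+b-1}$. Multiply its diagram expansion on both sides by $e_hf$. A diagram survives only if each innermost cup and cap involves strand $a$. The survivors are the single diagrams $1$, $L_k$, $M_k$, $L_kM_k$ and $M_kL_k$. Lemma 1 and upside-down symmetry give the coefficients in (3).

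For general $h$, both sides are supported on the $2^b$ extensions of $h$. All of these exist because $h_a>b$. Multiply all heights by $\varepsilon$, which does not change (1). In a product $L_kM_k$ or $M_kL_k$, the intermediate path is symmetric about two adjacent positions, so on the relevant interval it alternates between $y-k$ and $y-k+1$.

It follows that every matrix entry of $e_hfHfe_h-e_{h^+}$ is the value of a rational function of $q^y$ that is independent of $a$, $h$ and $\varepsilon$. Its nonconstant denominators are products of factors $[y+i]$ with $|i|\le b$, which are nonzero here. It vanishes at every integer $y>b$ by the increasing case, so it vanishes identically. ∎

## 3. Proof of Theorem A

### 3.1 Arithmetic

The minimal polynomial of $q$ over $\mathbb Q(\alpha,\beta)$ is $x^4+(2-\alpha\beta)x^2+1$. Let $(A,\mathfrak m)$ be the localization of $O[q]$ at a maximal ideal. It is faithfully flat over $O$, so $A\cap\mathbb Q(\alpha,\beta)=O$. All elements in Theorem A are defined over $\mathbb Q(\alpha,\beta)$. We may therefore prove integrality over $A$ and identities modulo $\mathfrak m$.

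Call the situation *degenerate* if $\delta\in\mathfrak m$. Otherwise $\sigma=\alpha/\delta$ is a unit.

**Lemma 3.**

1. We have $\{m\}\in\mathfrak m$ exactly when $\ell\mid m$. In the degenerate case, $[m]$ is a unit for odd $m$, and $\ell$ is $2$, $2p$ or $\infty$.
2. If $\Lambda$ is the largest place value dividing $m\geq1$, then $\{m\}/\{\Lambda\}$ is a unit. For place values $\Lambda<\Lambda'$, we have $\{\Lambda'\}/\{\Lambda\}\in\mathfrak m$.
3. If $\Lambda$ is a place value and $0<i<\Lambda$, then $\{\Lambda\}/\{i\}$ and $[\Lambda]/[i]$ lie in $\mathfrak m$.

*Proof.* In the nondegenerate case, (1) follows from $[m+\ell]=q^{-\ell}[m]+q^m[\ell]$. In the degenerate case $q^2\equiv-1$, so $[2j+1]\equiv\pm1$ and $\{2j\}\equiv\pm j\alpha$.

For a place value $\Lambda>1$ we have $q^\Lambda\equiv\pm1$. Hence $\{c\Lambda\}/\{\Lambda\}$ lies in $A$ and is congruent to a unit times $c$. With (1), this proves (2).

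Part (3) follows, using in the degenerate case that $\Lambda$ is even and that $[i]$ is a unit for odd $i$. ∎

### 3.2 Integrality and the formulas

Put $\langle y\rangle=q^y[y]$. When $E_a$ is integral, put $C_a=E_aTL^A_{a-1}E_a$. Since the paths in $\mathcal P_a$ have distinct endpoints, $C_a$ is a commutative finite $A$-algebra of $K$-valued functions on $\mathcal P_a$. For $a>1$, we regard $y=\varepsilon h_a$ as a function on $\mathcal P_a$.

We prove the following by induction on $a$.

> $(\ast)$ The element $E_a$ is integral. If the last place value $\Lambda$ in the expansion of $a$ exceeds $1$, then $\langle y\rangle\in[\Lambda]C_a$.

The second assertion is automatic for single-digit $a$. For $2\le a<\ell$, Lemma 2 with $b=1$ is Wenzl's recursion
$$E_{a+1}=E_a-\frac{\{a-1\}}{\{a\}}E_au_{a-1}E_a,$$
and $\{a\}$ is a unit. Two kinds of induction step $a\mapsto a+b$ remain.

- **Type I:** $b$ is single-digit and smaller than the last place value $\Lambda$ of $a$.
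- **Type II:** $a$ is single-digit with place value $\Lambda>1$, and $b=\Lambda$.

In both types, either $a$ is even or $\sigma$ is a unit. So $f=f_{a,b}$ is integral because $E_b$ is.

For $0<|i|<\Lambda$, Lemma 3 and $(\ast)$ give
$$N_i:=\frac{q^y[y+i]}{[i]}=1+\frac{q^i\langle y\rangle}{[i]}\in1+\mathfrak mC_a .$$
These elements are units. For $k<b$ it follows that
$$\rho_k=\prod_{i=1}^k\frac{N_{-i}}{N_{b-i}}\in1+\mathfrak mC_a,\qquad \nu_k=\prod_{i=1}^k\frac{N_{-i}}{N_i}\in1+\mathfrak mC_a. \tag{4}$$
Since $[y]/[y-k]=-\langle y\rangle/([k]N_{-k})$, Lemma 3(3) also gives
$$\{y\}/\{y-k\}\in\mathfrak mC_a\qquad(0<k<\Lambda). \tag{5}$$
The quantity in (5) is the coefficient of $\frac{[y]}{[y-k]}M_k$ in the two-coloured basis.

For $0<i,k<b$, the elements
$$\frac{[b]}{[b-k]}L_k,\qquad (q^i+q^{-i})\frac{[b]}{[i]}L_b \tag{6}$$
are integral. Indeed, $\{b\}/\{i\}\in A$ by Lemma 3(2), which settles the nondegenerate case. In the degenerate case $a$ is even, and we check the two-coloured coefficients directly.

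- The first coefficient is $\{b\}/\{b-k\}$, unless $k$ is odd and $b$ is even. Then it is $\beta([b]/\delta)/[b-k]\in A$.
- The second is $(q^i+q^{-i})\{b\}/\{i\}$ for even $i$. For odd $i$, the element $[i]$ is a unit and $\sigma^{-1}(q^i+q^{-i})\in\beta A$.

We now sum Lemma 2 over $h\in\mathcal P_a$. There are no cross terms between distinct paths. In Type II there is only one path. In Type I, distinct paths already differ within their first $a-b$ entries, which the diagrams in (3) do not change. Thus the sum is a combination of elements $E_afDfE_a$, with coefficients that are functions of $y$.

In Type II, $E_{a+b}=e_{h^+}$, and both $[a-b]/[a]$ and $L_b$ are integral. Equations (3)–(6) prove integrality and Theorem A(3).

In Type I, $E_{a+b}=\sum_h(e_{h^+}+e_{h^-})$. Using $[i+y]-[i-y]=(q^i+q^{-i})[y]$ and telescoping, the total coefficient of $L_b$ is
$$\frac{[y-b]}{[y]}(1-\nu_{b-1})=-\sum_{i=1}^{b-1}(q^i+q^{-i})\frac{[b]}{[i]}\,\frac{N_{-b}}{N_i}\,\nu_{i-1}. \tag{7}$$
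The pole at $[y]=0$ has cancelled, and (4)–(7) show that $E_{a+b}$ is integral. Pairing $i$ with $b-i$ gives the identity $-\sum_i(q^i+q^{-i})[b]/[i]=\gamma_b$ in $K$. Therefore
$$E_{a+b}\equiv E_af\,S_{a,b}(\gamma_b)\,fE_a\pmod{\mathfrak m}. \tag{8}$$

It remains to prove the second part of $(\ast)$ in Type I when $\ell\mid b$. In that case $L_b$ is integral. Embed $C_a$ in $C_{a+b}$ by multiplication by $E_{a+b}$, and put $Q=\sum_he_{h^-}$. The new signed endpoint $y'$ equals $b\pm y$ on $h^\pm$. Hence
$$\langle y'\rangle=q^b[b]N_b-q^{2b}(1+q^{-2y})\langle y\rangle Q,\qquad \langle y\rangle Q=-[b]N_{-b}\,E_aL_bE_a,$$
the second identity coming from (2). The element $q^{2y}=1+(q-q^{-1})\langle y\rangle$ is a unit of $C_a$. So $\langle y'\rangle\in[b]C_{a+b}$, which completes the induction.

For Theorem A(2), put $G_j=E_{m_0+\dots+m_j}J$. Then $G_0=J$, $G_r=E_v$, and (8) says $G_j=G_{j-1}F_jG_{j-1}$ over $\Bbbk$. The diagrams in $S_{a_j,m_j}$ involve only strands beyond $a_{j-1}$, so $F_j$ commutes with $G_{j-2}$. Starting from $G_1=F_1$, induction gives
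$$G_j=G_{j-1}F_jG_{j-2}F_{j-1}\cdots F_1=G_{j-1}F_jF_{j-1}\cdots F_1 .$$
This is the product formula.

### 3.3 The endomorphism ring

Consider a Type I step. Put $t=\{y\}/\{y-b\}$, which lies in $\mathfrak mC_a$ by (5), and put $z=tQ$. By (2), $z$ is a two-coloured diagram multiplied on both sides by $E_a$. So $z\in C_{a+b}$, and $z^2=tz$.

Let $\operatorname{tr}:C_{a+b}\to C_a$ close the last $b$ strands on the right. By (1), it sends $e_{h^\pm}$ to $\frac{\{y\pm b\}}{\{y\}}e_h$. Thus $\operatorname{tr}(z)=1$. Put $\tau=\operatorname{tr}(E_{a+b})\in C_a$.

Any $x\in C_{a+b}$ is uniquely $\xi+\zeta z$, with $K$-valued functions $\xi,\zeta$ on $\mathcal P_a$. Both
$$\operatorname{tr}(x)=\tau\xi+\zeta\qquad\text{and}\qquad\operatorname{tr}(xz)=\xi+t\zeta$$
lie in $C_a$. Since $\tau t-1$ is a unit, $\xi,\zeta\in C_a$. Therefore
$$C_{a+b}=C_a[z]/(z^2-tz).$$

Start from $C_{m_0}=A$. The successive generators $z$ are defined over $O$, so faithful flatness gives the asserted rank and reduction over $O$. Base change gives them over $R$. In particular, $E_vTL^R_{v-1}E_v$ is local.

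The identity diagram has coefficient $1$ in $E_v$. Hence $TL_{v-1}^RE_v$ surjects onto the trivial module and is its projective cover. Ranks on cell modules can be computed over $K$, where they count endpoints of paths. This proves Theorem A. ∎

Each map $\operatorname{tr}$ above is surjective. Closing all strands therefore gives
$$\operatorname{Tr}(E_vTL^O_{v-1}E_v)=\{m_0\}O. \tag{9}$$

## 4. Intersection forms for several colours

By Lemma 3, the place values for the two orientations of an edge together form a chain under divisibility. Let $P$ be special with $2\Lambda-2$ steps, and let $Y$ be a run on the same edge. Then $\lambda(Y)\ge\lambda(P)$ exactly when $Y$ has at least $\Lambda-1$ steps.

**Lemma 4.**

1. For a run $P$, the space $\operatorname{Hom}(\mathbf 1,T(P))$ is zero unless $P$ is special. If $P=Z\bar Z$ is special, with $Z$ of $\Lambda-1$ steps, the space is spanned by the morphism $\eta_P$ obtained by bending all ends of $E_\Lambda$ upwards. This morphism is left–right symmetric.
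2. Let $Y$ be a run with the same edge and starting colour as a special run $P$. Then $\eta_P\otimes1:T(Y)\to T(P)\otimes T(Y)$ is split injective if and only if $\lambda(Y)\ge\lambda(P)$. The mirror statement also holds.

*Proof.* (1) We have $1\in\operatorname{supp}(v)$ exactly when $v=2\Lambda_0-1$, so Theorem A gives the dimension. In that case $E_P=(E_\Lambda\otimes1)E_P$, and $E_\Lambda\otimes1$ kills every cup diagram except the fully nested one. The symmetry follows from the upside-down symmetry of $E_\Lambda$.

(2) The zigzag identity splits $\eta_P\otimes1$ on $T(Z)$. Splitting passes to $T(Z)\otimes W$ for any walk $W$, and to its summands. These include $T(Y)$ whenever $Y$ is at least as long as $Z$.

Conversely, splitting makes $T(Y)$ a summand of some $T(Z)\otimes W$, since $\eta_P$ factors through $T(Z)\otimes\bar Z$. So for some diagrams $D,D'$, the element $E_YD'(E_\Lambda\otimes1)DE_Y$ has nonzero identity coefficient in $\Bbbk$. Over $O$, it is then a unit in the local endomorphism ring of $E_Y$.

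By cyclicity, every trace of an endomorphism of $E_Y$ is a trace of an endomorphism of $E_\Lambda\otimes1$. Closing $W$ first shows that it lies in $\{\Lambda\}O$. By (9), $\{m_0\}\in\{\Lambda\}O$, where $m_0$ is the leading term of the expansion for $Y$. Lemma 3(3) forces $m_0\ge\Lambda$. Reflection gives the mirror statement. ∎

Let $w$ have runs $X_1,\dots,X_d$, and let $x$ have runs $Y_1,\dots,Y_{d'}$. Write $\operatorname{co}$ for the coefficient of the identity diagram. It is an algebra homomorphism, and restricts to the residue map of $\operatorname{End}T(x)$. By Krull–Schmidt, $[\Sigma(w):T(x)]$ is the rank of the pairing
$$\operatorname{Hom}(\Sigma(w),\Sigma(x))\times\operatorname{Hom}(\Sigma(x),\Sigma(w))\to\Bbbk,\qquad(\xi',\xi)\mapsto\operatorname{co}(\xi'\xi). \tag{10}$$

Draw $x$ along the bottom of a rectangle and $w$ along the top, with each run as an interval. The remaining boundary arcs are *gaps*, and each has a colour. A *pattern* is a noncrossing partition of the runs, drawn as disjoint discs called *blocks*, such that:

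- the runs in one block have the same edge;
- the gaps in one complementary face have the same colour.

Fill each block with a two-coloured morphism, with the idempotents $E_X$ attached along its runs. The resulting morphisms span $\operatorname{Hom}(\Sigma(x),\Sigma(w))$, because each diagram defines a pattern by connectivity of runs.

Given patterns $\pi,\pi'$, glue $\pi'$ upside down on top of $\pi$. Form the planar graph $G$ whose vertices are the blocks and whose edges are the runs of $w$. Call $(\pi',\pi)$ *good* if the following hold.

- **(G1)** The graph $G$ consists of $d'$ trees, and the $i$-th contains both copies of $Y_i$. The path between these copies, including the copies themselves, is its *trunk*. The other runs are *branches*.
- **(G2)** Each run of the $i$-th trunk is $Y_i$ or $\bar Y_i$, and each branch is special.
- **(G3)** Levels weakly increase along every path from a branch into the trunk.

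**Proposition 5.** The multiplicity $[\Sigma(w):T(x)]$ is the rank over $\Bbbk$ of the $0$–$1$ matrix $\Gamma$ recording good pairs.

*Proof.* **Only good pairs contribute.** Suppose some fillings pair nontrivially. The two copies of $Y_i$ must then be connected. Adjacent runs use different edges of the colour graph, so they lie in different components of $G$. By planarity, the components containing $Y_1,\dots,Y_{d'}$ are distinct.

Call any other component *closed*. A cycle of $G$ encloses a run adjacent to one of its own runs, and hence encloses a closed component. So if (G1) fails, an innermost closed component exists and is a tree. Cutting it at a run $X$ expresses its value as a composite $\mathbf 1\to T(X)\to\mathbf 1$. This is zero, since $T(X)$ is indecomposable and different from $\mathbf 1$. Thus (G1) holds.

The $i$-th tree now evaluates to an automorphism of $T(Y_i)$. Cutting a trunk run $X$ factors this automorphism through $T(X)$ or $T(\bar X)$. Cutting a branch $P$ produces a nonzero morphism between $\mathbf 1$ and $T(P)$. With Lemma 4(1), this proves (G2).

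The automorphism also factors through $\eta_P\otimes1$ or $1\otimes\eta_P$, so $\lambda(P)\le\lambda(Y_i)$. If a branch $P'$ lies between $P$ and the trunk, then $\eta_{P'}$ factors through $\eta_P$. Since $\eta_{P'}\otimes1$ splits on $T(P')$, so does $\eta_P\otimes1$. Thus $\lambda(P)\le\lambda(P')$, proving (G3).

**The pairing factors over blocks.** For a good pair, evaluate each tree from its leaves. The result is a product of linear functionals $\varphi_B$, one for each block, defined as follows.

- For a trunk block, cap every branch with $\eta$ and take the identity coefficient between the two trunk runs.
- For any other block, cap every run except the one nearest the trunk, and take the resulting multiple of $\eta$.

Each $\varphi_B$ is nonzero. For a trunk block, repeated use of Lemma 4(2) gives a retraction of $\eta\otimes\dots\otimes1\otimes\dots\otimes\eta$. For another block, take such a retraction for the run nearest the trunk, and insert $\eta$ in its remaining input.

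**The functional $\varphi_B$ depends only on $B$.** If $B$ has a nonspecial run, it is a trunk block, and its two nonspecial runs are its trunk runs. Otherwise, the one or two distinguished runs have maximal level in $B$. If this maximum is attained once, there is no choice.

If it is attained more than once, choose any two runs of maximal level and cap the others. This gives $\psi\in\operatorname{End}(P)$ for a special run $P$, with $\psi=E\psi$ for $E$ equal to $E_P$ or its mirror image. By Lemma 4(1), $E\operatorname{Hom}(\mathbf 1,P)=\Bbbk\eta_P$. The element $E\psi E-\operatorname{co}(\psi)E$ is nilpotent, so $\psi\eta_P=\operatorname{co}(\psi)\eta_P$. The same holds with the two runs exchanged, since a half-turn preserves $\operatorname{co}$. Thus all the possible recipes for $\varphi_B$ agree.

For a pattern occurring in a good pair, put $\varphi_\pi=\bigotimes_B\varphi_B\neq0$. On fillings, (10) is $\Gamma_{\pi',\pi}\,\varphi_{\pi'}\otimes\varphi_\pi$. Its rank is therefore the rank of $\Gamma$. ∎

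## 5. Proof of Theorem B

Suppose $w$ contains $Z\bar ZZ$ as in the statement. Let $P,P'$ be the special runs at the two turns, and obtain $x$ by replacing this subwalk by $Z$. Consider the patterns of the two nested-cup diagrams $Z\to Z\bar ZZ$.

They satisfy (G1) and (G2), with exactly two branches, $P$ and $P'$. The trunk run at which each branch is attached contains a copy of half of that branch, so (G3) holds too. Thus $\Gamma\ne0$, and $T(x)$ is a summand of $\Sigma(w)$.

Conversely, suppose $E_w$ is not primitive. There is then a good pair for some $x\ne w$. Its trees divide the glued rectangle into regions $0,\dots,d'$. Define a continuous function along the middle line as follows.

- On a gap in region $i$, its value is $i$.
- Along a trunk run of tree $i$, it moves monotonically between $i-1$ and $i$.
- Along a branch of tree $i$ of level $\lambda$, it enters the interval $(i-1,i)$ to depth $\lambda/(2\lambda+2)$ and returns.

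Adjacent runs lie in different trees, so the function reverses direction exactly at the midpoints of branches. It starts at its minimum $0$ and ends at its maximum $d'$. If it were monotone, we would have $x=w$. Hence it has at least two turns.

Choose consecutive turns, in branches $P$ and $P'$, with the smallest difference of values. Let $\bar Z$ be the subwalk between their midpoints. The monotone stretches immediately before and after it cover at least the same range of values.

By (G2), the preceding stretch crosses the same intermediate trunk runs in reverse. Before these it meets a run in the tree of $P'$, which is either a trunk run or a branch of at least the same depth. That run has level at least $\lambda(P')$, so it has at least half as many steps as $P'$. Thus $\bar Z$ is preceded by $Z$. Symmetrically, it is followed by $Z$. ∎

## 6. Proof of Theorem C

### 6.1 The identity

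In a good pair, the first and last runs of $w$ are trunk runs, as the function in §5 shows. This proves the vanishing statement. Assume from now on that the first and last runs of $w$ and $x$ agree.

The multiplicity $[\widehat w:T(\widehat x)]_0$ is the rank of the $0$–$1$ matrix recording pairs of diagrams $D',D:\widehat x\to\widehat w$ that glue to the identity without loops. We identify its nonzero entries with those of $\Gamma$.

**From patterns to diagrams.** Let $\pi$ occur in a good pair. Every inner gap joins two consecutive trees, so these gaps cut the region between the two trees into quadrilaterals. Each inner face of $\pi$ therefore contains exactly two gaps. They carry the same letter, because all runs in a tree have the same class. Join them by a strand.

Inside each block, for each $j\ge2$, draw the boundary of the disc spanned by the runs of level at least $j$, if there are any. Label these strands $j$. Finally, join the two $\star$-letters of the block if it has them. This defines a diagram $D_\pi$ depending only on $\pi$, and $\pi$ is recovered from its gap strands.

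For a good pair, (G3) says that the runs of level at least $j$ in a tree form either the empty set or a subtree containing the trunk. The boundary of such a thickened subtree consists of two through strands. The $\star$-strand follows the trunk, and the gap strands form one through strand between consecutive trees. Thus $D_{\pi'}$ and $D_\pi$ glue to the identity.

**From diagrams to patterns.** Suppose $D'$ and $D$ glue to the identity without loops. The gap strands cut the glued rectangle into $d'$ strips. The middle line starts in the first strip, in a run of class $\operatorname{cl}(Y_1)$. Crossing a gap strand exchanges the two classes in its label. So every run in strip $i$ has class $\operatorname{cl}(Y_i)$.

A gap letter also determines the colour of its gap, as the common vertex of two edges. The gap strands of $D$ and $D'$ therefore define patterns $\pi$ and $\pi'$. Each strip is a disc, so (G1) holds.

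Straighten the through strands. The middle line can reverse direction only between two equal consecutive letters. Within the code of a run and its adjacent gap letters, this can happen only at the centre, and only if there is no $\star$.

A branch leaves its strip by the side it entered. So it has no $\star$, and its two end colours agree. It thus has an even number of steps and is special.

A trunk run reverses an even number of times, hence not at all. It has the same code, class and end colours as $Y_i$, possibly in reverse order. These data determine the run: when $\star$ is absent, the end colours distinguish a single step from a special run. This proves (G2).

Fix $j\ge2$. If $\lambda(Y_i)<j$, strip $i$ contains no $j$-strand and hence no run of level at least $j$. Otherwise its two $j$-strands bound a substrip. Each run of level at least $j$ in strip $i$ meets this substrip in one interval, and the other runs miss it.

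Cutting the substrip along these intervals gives a tree of pieces. This tree maps to the forest $G$ injectively on edges, hence injectively on vertices. So the runs of level at least $j$ form a subtree containing the trunk. Together with constancy of classes, which handles $j=1$, this proves (G3).

Injectivity on vertices also shows that each block contains at most one piece of the substrip. Its $j$-strands are therefore those of $D_\pi$ or $D_{\pi'}$. Each block has zero or two $\star$-letters, so the remaining strands are forced. Thus $D=D_\pi$ and $D'=D_{\pi'}$.

The two matrices agree after deleting zero rows and columns. Proposition 5 gives the identity.

### 6.2 The recursion

Fix an edge and a starting colour. In the split Grothendieck group, put $\chi_0=0$ and $\chi_1=[\mathbf 1]$, and define $\chi_y$ by requiring that appending one step sends $\chi_y$ to $\chi_{y+1}+\chi_{y-1}$.

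Ranks on cell modules are additive and, by unitriangularity, determine classes of two-coloured objects. By counting paths, $\chi_y$ has rank one on the cell module with $y-1$ through strands and rank zero on the others. For a run $X$ with $v-1$ steps, Theorem A therefore gives
$$[T(X)]=\sum_{y\in\operatorname{supp}(v)}\chi_y. \tag{11}$$

To compute $[w:T(x)]$, repeat the following two steps.

1. Multiplying out (11) expresses $[\Sigma(w)]$ as $[w]$ plus an integer combination of shorter walks, obtained by cancelling backtracks. Invert these unitriangular relations to write $[w]=\sum_{w'}c_{w'}[\Sigma(w')]$.
2. If $w'$ or $x$ has no steps, then $[\Sigma(w'):T(x)]$ is $1$ for $w'=x$ and $0$ otherwise, by (G1). In the remaining cases, §6.1 replaces it by $0$ or by $[\widehat{w'}:T(\widehat x)]_0$.

For termination, order walks lexicographically by their number of backtracks and then their number of steps. Step 1 increases neither number. After the first pass, all loop parameters are zero, so $\ell=2$.

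A run with $n$ steps has $n-1$ backtracks. It contributes at most one backtrack to $\widehat{w'}$, and none if $n=1$. If $w'$ has a run with at least three steps, Step 2 therefore lowers the number of backtracks. Otherwise every run has empty code, so Step 2 lowers the number of steps without increasing the number of backtracks. The recursion terminates. ∎

In particular, the $p$-canonical basis of a universal Coxeter group depends only on $p$ and on the numbers $\ell$ attached to the ordered pairs of generators.
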